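\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\pl}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Hydrodynamic asymptotics and sharp decay for linear perturbations of anti-de Sitter black branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the master equations for gravitational, Maxwell and Klein--Gordon perturbations of the planar Schwarzschild--anti-de Sitter black hole in every dimension $d+1\geq4$. We prove that all finite energy solutions decay. With a sharp loss of derivatives, the gravitational ones approach solutions of the linearised Navier--Stokes equations with $\eta/s=1/4\pi$. We also find the exact decay rate at large wave number. On toroidal black holes this gives the optimal polynomial decay and, for the linear equations, the stretched exponential law predicted by Crump and Santos.

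\medskip
\noindent
AMS SUBJECT CLASSIFICATION: 35L05, 35B40, 35B34, 83C57
\end{abstract}

\section{Introduction}
Our subject is the family of wave equations
\begin{equation}\label{master}
\pl_t^2u-\frac fm\,\pl_z(mf\,\pl_zu)+fUu=0\quad(0<z<1),\qquad mf\,\pl_zu|_{z=0}=0 .
\end{equation}
Here $d\geq3$ is an integer and $f=1-z^d$. The weight $m$ is normalised by $\int_0^1m\,dz=1$. The pair $(m,U)$ depends on a wave number $k>0$ and is of one of three types:
\begin{align*}
&\text{(D)}&&m=(a+1)z^a,&&U=k^2,&&a>-1;\\
&\text{(G)}&&m=(a+1)z^a,&&U=k^2+bz^{d-2},&&a>-1,\ b>0;\\
&\text{(S)}&&m=\text{const}\cdot z^{d-3}H^{-2},&&U=k^2\Big(1-\frac{d(d-2)z^{d-2}}{H}\Big),&&H=k^2+\tfrac{d(d-1)}2z^{d-2}.
\end{align*}
In case (S) we put $a=d-3$.

These equations come from the black brane $z^{-2}(-f\,dt^2+f^{-1}dz^2+dx^2)$, $x\in\R^{d-1}$, which has its conformal boundary at $z=0$, its horizon at $z=1$, and temperature $T_H=d/4\pi$. Take the Fourier transform in $x$ and let $k=|\xi|$. Modulo gauge, the linearised Einstein equations reduce to decoupled master equations \cite{KI}. When the boundary metric is held fixed, they have the form \eqref{master}, see \cite{Gh} and \cite[(3.9)]{He}.
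\begin{itemize}
\item The scalar (sound) channel is (S). The vector (shear) channel is (D) with $a=d-1$. The tensor channel, present for $d\geq4$, is (G) with $a=d+1$, $b=d^2$.
\item The Maxwell channels are (D) with $a=d-3$, and (G) with $a=d-1$, $b=d(d-2)$.
\item A Klein--Gordon field $z^\Delta u$ of squared mass $\Delta(\Delta-d)$, with $\Delta>d/2-1$, is (G) with $a=2\Delta-d+1$, $b=\Delta^2$.
\end{itemize}

Since \cite{PSS} it has been expected that a perturbed brane behaves at late times like a viscous fluid. A formal computation shows which fluid. The level sets of $\tau=t-h(z)$, $h(z)=\int_0^zs^df(s)^{-1}ds$, cross the horizon. In this time variable \eqref{master} reads $P(\pl_\tau)u=0$, where $'=\pl_z$ and
\begin{equation}\label{pencil}
\begin{gathered}
P(\lambda)=P_0+B(\lambda),\qquad B(\lambda)=\lambda^2(1+z^d)+\lambda\Gamma+U,\\
P_0u=-m^{-1}(mfu')',\qquad \Gamma u=2z^du'+m^{-1}(mz^d)'u .
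\end{gathered}
\end{equation}
Write $\av u=\int_0^1mu\,dz$ and $\|u\|^2=\av{|u|^2}$. Since $\re\av{\bar u\,\Gamma u}=m(1)|u(1)|^2$, this is a damped wave equation with the damping at the horizon. In cases (D) and (S), a solution of $P(\lambda)u=0$ with $\lambda$ and $k$ small should be nearly constant in $z$. Averaging then gives $\av{1+z^d}\lambda^2+m(1)\lambda+\av U\approx0$. So for Cauchy data $\bu_0=(u_0,u_1)$ at $\tau=0$ we are led to
\begin{align}
&\text{(D)}\quad (a+1)\pl_\tau\zeta+k^2\zeta=0,&&\zeta(0)=\av{u_0},\label{heat}\\
&\text{(S)}\quad \pl_\tau^2\zeta+\alpha k^2\pl_\tau\zeta+\frac{k^2}{d-1}\zeta=0,&&(\zeta,\pl_\tau\zeta)(0)=(\av{u_0},\av{u_1}),\label{sound}
\end{align}
with $\alpha=\frac{2(d-2)}{d(d-1)}$. In case (G) we set $\zeta=0$. For gravitational perturbations, \eqref{heat} and \eqref{sound} are the transverse and longitudinal parts of the linearised Navier--Stokes system, see Section \ref{sec:app}.

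Let $\kappa=k$ in cases (D) and (S), and $\kappa=1+k$ in case (G). We use the energy norms
\[
\|(u,v)\|_k^2=\|u'\|^2+\kappa^2\|u\|^2+\|v\|^2,\qquad
\|\bu\|_{\cE^s}^2=\int_{\R^{d-1}}(1+k)^{2s}\|\bu(\xi)\|_k^2\,d\xi ,
\]
which do not degenerate at the horizon. We write $\bu=(u,\pl_\tau u)$, $\bz=(\zeta,\pl_\tau\zeta)$ and
\[
\sigma=\frac{d-2}{d+2}.
\]
Our first theorem makes the formal computation rigorous.

\begin{theorem}\label{main}
For every $\bu_0\in\cE^0$ we have $\|\bu(\tau)\|_{\cE^0}\leq C\|\bu_0\|_{\cE^0}$, and $\|\bu(\tau)\|_{\cE^0}\to0$ as $\tau\to\infty$. For $\tau\geq2$,
\begin{align}
\|\bu(\tau)-\bz(\tau)\|_{\cE^0}&\leq C\tau^{-1/2}\|\bu_0\|_{\cE^{\sigma/2}},\label{est1}\\
\|\bu(\tau)-\bz(\tau)\|_{\cE^0}&\leq C\tau^{-(d+1)/4}\Big(\operatorname*{ess\,sup}_{k\leq1}\|\bu_0(\xi)\|_k+\|\bu_0\|_{\cE^{(d+1)\sigma/4}}\Big).\label{est2}
\end{align}
The constant $C$ depends only on $d,a,b$.
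\end{theorem}

\begin{remark}\label{sharp}
In cases (D) and (S), $\bz$ has no uniform decay rate for data in $\cE^s$. For data as in \eqref{est2} with $k|\av{u_0}|$ bounded below near $\xi=0$, its norm is of exact order $\tau^{-(d-1)/4}$. So $\bz$ is the leading term. The Sobolev indices in \eqref{est1} and \eqref{est2} cannot be lowered, see Section \ref{sec:two}.
\end{remark}

Derivatives are lost because light rays can travel along the conformal boundary for an arbitrarily long time. The next result measures this effect exactly. Let $S_k(\tau)$ be the propagator at wave number $k$. Let $0<\Lambda_0<\Lambda_1<\cdots$ be the eigenvalues of
\begin{equation}\label{osc}
-y^{-a}\pl_y\,y^a\pl_y+y^d\quad\text{on }L^2((0,\infty),y^ady),\qquad y^a\pl_yV|_{y=0}=0,
\end{equation}
and put
\[
\nu_n=\frac i2\,e^{2\pi i/(d+2)}\Lambda_n,\qquad \gamma=-\re\nu_0=\frac{\Lambda_0}2\sin\frac{2\pi}{d+2}.
\]

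\begin{theorem}\label{main2}
For every $\varepsilon>0$ there are $K,C>0$ such that for $k\geq K$ and $\tau\geq0$
\[
e^{-(\gamma+\varepsilon)k^{-\sigma}\tau}\leq\|S_k(\tau)\|\leq Ce^{-(\gamma-\varepsilon)k^{-\sigma}\tau}.
\]
For each $n$, the generator of $S_k$ has an eigenvalue $ik+(\nu_n+o(1))k^{-\sigma}$ as $k\to\infty$.
\end{theorem}

In Section \ref{sec:app} we apply this to toroidal black holes, see Theorem \ref{torus}. There $s$ extra derivatives give exactly the rate $\tau^{-s/\sigma}$. Analytic data decay like $\exp(-c\tau^{(d+2)/2d})$, and we compute $c$. All our results are linear and concern the gauge invariant master fields. We do not estimate the metric in a particular gauge.

We close with some earlier work. The transport coefficients in \eqref{heat} and \eqref{sound} were obtained by low frequency expansions in \cite{PSS}, \cite{KSS}, and the nonlinear gradient expansion is due to \cite{BHMR}. These works do not bound the difference between a general solution and its fluid approximation. To our knowledge Theorem \ref{main} is the first such bound. The scaling $k^{-\sigma}$ was found by a WKB analysis in \cite{FL}, and the coefficients for $d=4$ were computed in \cite{FUY}. Crump and Santos \cite{CS} deduced from this scaling the prediction $\exp(-c\,t^{5/6})$ for analytic data when $d=3$, and supported it by nonlinear simulations.

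The closest rigorous result is that of Dunn and Warnick \cite{DW}. For the Klein--Gordon equation on the toroidal black hole with $d=3$, they proved polynomial decay with a loss of derivatives, and showed that some loss is necessary. For spherical horizons the decay is only logarithmic \cite{HS}.

We use the red-shift multiplier of \cite{DR} and treat quasinormal frequencies as eigenvalues of a generator, as in \cite{Wa}. We pass from the resolvent to the propagator by a time cut-off and a shift of contour. This is Morawetz's argument in the form given in \cite{Ni}, where it is combined with a low frequency expansion of a quadratic pencil to obtain heat asymptotics. Polynomial losses caused by degenerate trapping were studied in \cite{CW}.

\section{The first order system}
The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants independent of $k$ and $\lambda$. Integrals without limits are over $0<z<1$.

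Put $\mu=zm'/m$. In case (S) let $w=k^2/H\in(0,1]$. Then
\begin{equation}\label{w}
\begin{gathered}
zw'=-(d-2)w(1-w),\qquad 1+\mu=(d-2)(2w-1),\\
(d-1)U=k^2(2+\mu).
\end{gathered}
\end{equation}
So in all cases $\mu$ is nonincreasing and
\begin{equation}\label{coef}
\begin{gathered}
|\mu|+z|\mu'|\lesssim1,\qquad |U|+z|U'|+z^2|U''|\lesssim\kappa^2,\\
|U-k^2|\lesssim\min(1,\kappa^2),\qquad |\Gamma u|\lesssim z^{d-1}(|u|+|u'|).
\end{gathered}
\end{equation}
On any interval $(0,r)$ the weight increases up to a point $z_*\in[0,r]$ and then decreases. Hence $m(z)|u(z)-u(z_*)|^2\leq r\int_0^rm|u'|^2$, which gives the Poincar\'e inequality
\begin{equation}\label{poincare}
\inf_{c}\int_0^rm|u-c|^2\leq r^2\int_0^rm|u'|^2 .
\end{equation}

Let $L^2=L^2(m\,dz)$, and let $X$ be the space with norm $\|u\|_X=\|u\|+\|u'\|$. It is compactly embedded in $L^2$. Put
\[
\cD=\{u\in X;\ P_0u\in L^2,\ (mfu')(0)=0\}.
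\]
For $u\in X$ the function $zm|u|^2$ has an integrable derivative, so it has a limit at $0$, and this limit must be zero. For $u\in\cD$ the function $mfu'$ vanishes at both ends. The Schwarz inequality then gives $m|u'|^2=o(z)$ at $0$ and $f|u'|^2=o(1)$ at $1$. These facts remove all boundary terms that are not displayed below.

For $F\in L^2$ define $\cT F=v$ by $\av v=0$ and
\[
mfv'=\int_z^1m(F-\av F)=-\int_0^zm(F-\av F).
\]
Then $v\in\cD$, $P_0v=F-\av F$, and
\begin{equation}\label{T}
\|\cT F\|_X\lesssim\|F\|.
\end{equation}
Indeed, on $[1/2,1]$ we have $m\asymp m(1)$ and Hardy's inequality applies. For $z\leq1/2$ we use the integral on whose range $m\leq m(z)$, and get $m^{1/2}|v'|\lesssim\|F\|$. Then \eqref{poincare} bounds $\|v\|$. In particular $P_0:\cD\to L^2$ is Fredholm of index zero.

The Killing energy is
\[
E(u,v)=\int m\big((1+z^d)|v|^2+f|u'|^2+U|u|^2\big).
\]
It satisfies
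\begin{equation}\label{coercive}
E(u,v)\asymp\|v\|^2+\int mf|u'|^2+\kappa^2\|u\|^2 .
\end{equation}
This is clear in case (D), and follows from \eqref{poincare} with $r=1/2$ in case (G). In case (S) the potential can be negative, and \eqref{coercive} follows from $U\geq-k^2$ and Lemma \ref{hardy}.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/2,1]$, and put
\[
R(u,v)=\int\chi m\big((1+z^d)|v+u'|^2+k^2|u|^2\big).
\]
Then $E+R\asymp\|(u,v)\|_k^2$. On $X\times L^2$ we consider the operator
\[
\cA(u,v)=\big(v,\,-(1+z^d)^{-1}(P_0u+Uu+\Gamma v)\big),\qquad D(\cA)=\cD\times X .
\]

\begin{lemma}\label{energy}
Let $(u,v)\in D(\cA)$ and $F\in L^2$. Let a dot denote the derivative at $(u,v)$ in the direction $\cA(u,v)+(0,F/(1+z^d))$. Then, for a constant $c_0>0$,
\[
\dot E=-2m(1)|v(1)|^2+2\re\av{F\bar v},\qquad \dot R+c_0R\lesssim E+\|F\|^2 .
\]
\end{lemma}
\begin{proof}
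The first identity is an integration by parts. The function $Y=v+u'$ satisfies
\[
(1+z^d)\dot Y=(fY)'+\frac{m'}m(fY-v)-Uu+F .
\]
We multiply by $2\chi m\bar Y$, integrate and take the real part:
\begin{multline*}
\dot R+\int(f\chi'+dz^{d-1}\chi)m|Y|^2+k^2m(1)|u(1)|^2\\
=k^2\int(\chi m)'|u|^2+\re\int\chi\bar Y\big\{m'(fY-2v)+2m(F-(U-k^2)u)\big\}.
\end{multline*}
By \eqref{coef} and \eqref{coercive}, the right side is at most $\varepsilon\int\chi m|Y|^2+C_\varepsilon(E+\|F\|^2)$.
\end{proof}

We measure stationary solutions by
\[
N_\lambda(u)=\|u'\|+(1+k+|\lambda|)\|u\|.
\]

\begin{lemma}\label{fred}
There is $c_1\in(0,1]$ such that for $\re\lambda\geq-c_1$ and $u\in\cD$
\begin{equation}\label{red}
N_\lambda(u)\lesssim(1+k+|\lambda|)\|u\|+\|P(\lambda)u\|.
\end{equation}
In this half plane $P(\lambda):\cD\to L^2$ is Fredholm of index zero. It is invertible if $\re\lambda>0$ or $\lambda=0$.
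\end{lemma}
\begin{proof}
Apply Lemma \ref{energy} to $(u,\lambda u)$ and $F=P(\lambda)u$. Then $\dot R=2(\re\lambda)R$, so $\|u'\|^2\lesssim E+\|F\|^2$ if $c_1\leq c_0/4$. Pairing $P(\lambda)u=F$ with $u$ gives
\[
E\lesssim(1+k+|\lambda|)^2\|u\|^2+|\lambda|\|u\|\|u'\|+\|F\|^2,
\]
and \eqref{red} follows. By compactness $P(\lambda)$ has closed range and finite dimensional kernel. Its index is therefore constant, and equals that of $P(0)=P_0+U$, which is zero. If $P(\lambda)u=0$, then $\dot E=2(\re\lambda)E\leq0$, so $u=0$ when $\re\lambda>0$. For $\lambda=0$ we use \eqref{coercive}.
\end{proof}

\begin{proposition}\label{bounded}
$\cA$ generates a strongly continuous semigroup $S_k(\tau)$, and $\|S_k(\tau)\|\lesssim1$ in the norm $\|\cdot\|_k$.
\end{proposition}
\begin{proof}
The equation $(\lambda-\cA)(u,v)=(u_0,u_1)$ means $v=\lambda u-u_0$ and
\begin{equation}\label{Phi}
P(\lambda)u=\Phi(\lambda):=(1+z^d)(u_1+\lambda u_0)+\Gamma u_0 .
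\end{equation}
It is solvable for $\lambda>0$. By Lemma \ref{energy}, $\cA-C$ is dissipative for the norm $(E+R)^{1/2}$, so the Lumer--Phillips theorem applies. Along an orbit $E$ is nonincreasing, and then $\dot R+c_0R\lesssim E$ bounds $R$.
\end{proof}

Locally in $k$, the spaces $X$ and $\cD$ do not depend on $k$ and $P(\lambda)$ is continuous in $k$. By the Trotter--Kato theorem $S_k(\tau)$ is strongly continuous in $k$. So it defines a bounded evolution on $\cE^0$.

\section{Resolvent estimates}
For $\re\lambda\geq-c_1$ let
\[
M(\lambda,k)=\sup_{0\neq u\in\cD}\frac{N_\lambda(u)}{\|P(\lambda)u\|}.
\]
It is finite exactly when $P(\lambda)$ is invertible, and $M(\bar\lambda,k)=M(\lambda,k)$. By \eqref{coef},
\begin{equation}\label{pert}
\|(P(\lambda)-P(\lambda'))u\|\lesssim|\lambda-\lambda'|\,N_\lambda(u)\qquad(|\lambda-\lambda'|\leq1).
\end{equation}
So a bound $M(i\omega,k)\leq M_0$ with $M_0\geq1$ extends, up to a constant factor, to $|\lambda-i\omega|\leq c/M_0$.

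Let $\omega\geq0$, $u\in\cD$ and $P(i\omega)u=F$. Put
\[
\phi=e^{-i\omega h}u,\qquad \tilde F=e^{-i\omega h}F,\qquad p=f\phi',\qquad Q=\omega^2-fU .
\]
Then
\begin{equation}\label{ode}
f(mp)'+mQ\phi=-mf\tilde F,\qquad (mp)(0)=0,\qquad \lim_{z\to1}(p+i\omega\phi)=0 .
\end{equation}
The identity for $\dot E$ in Lemma \ref{energy} gives
\begin{equation}\label{flux}
\omega\,m(1)|u(1)|^2\leq\|F\|\|u\|.
\end{equation}
We first propagate this information from the horizon by the Liouville--Green method.

\begin{lemma}\label{wkb}
Let $\omega>0$ and $0<r<1$. Suppose that on $[r,1]$
\[
z^2Q\geq1/L,\qquad z|Q'|+z^2|Q''|\leq LQ,\qquad\int_r^1z^{-2}Q^{-1/2}\leq L .
\]
Put $\Theta(z)=\int_z^1Q^{-1/2}$ and $\cB=\|F\|\|u\|+\Theta(r)\|F\|^2$. Then on $[r,1)$
\begin{gather*}
m\big(Q^{-1/2}|p|^2+Q^{1/2}|\phi|^2\big)\leq C_L\cB,\\
m^{1/2}Q^{-1/4}|p+iQ^{1/2}\phi|\leq C_L\cB^{1/2}\Big(\frac1{zQ^{1/2}}+\int_z^1\frac{ds}{s^2Q^{1/2}}\Big)+\Theta(z)^{1/2}\|F\|.
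\end{gather*}
\end{lemma}
\begin{proof}
Let $A=m^{-1/2}Q^{-1/4}$ and $Z_\pm=m(Ap-fA'\phi)\pm i\phi/A$. By \eqref{ode},
\[
Z_\pm'=\pm if^{-1}Q^{1/2}Z_\pm-(mfA')'\phi-mA\tilde F .
\]
The first term does not affect $|Z_\pm|$. We have
\[
|\phi|=\tfrac12A|Z_+-Z_-|,\qquad A|(mfA')'|\leq C_Lz^{-2}Q^{-1/2},\qquad\int_z^1mA|F|\leq\Theta(z)^{1/2}\|F\|.
\]
As $z\to1$, $Z_+\to0$ and $|Z_-|^2\to4\omega m(1)|u(1)|^2$. Gronwall's inequality and \eqref{flux} give $|Z_\pm|^2\leq C_L\cB$. Integrating the equation for $|Z_+|$ once more bounds $|Z_+(z)|$ by the last two terms of the second estimate. Both estimates now follow from $m|fA'\phi|\leq C_Lz^{-1}Q^{-1/2}|\phi|/A$.
\end{proof}

\begin{lemma}\label{largeomega}
There is a constant $C_0$ such that for every $\delta>0$ we have $M(i\omega,k)\leq C_\delta$ whenever $\omega\geq\max(\delta,C_0\kappa)$.
\end{lemma}
\begin{proof}
If $C_0$ is large, then $Q\asymp\omega^2$. Let $r=\min(1,\delta)/4\omega$. Lemma \ref{wkb} gives
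\begin{equation}\label{outer}
m(|p|^2+\omega^2|\phi|^2)\leq C_\delta\cB'\quad\text{on }[r,1),\qquad\cB'=\omega\|F\|\|u\|+\|F\|^2 .
\end{equation}
Let $\mathcal L=fP_0$ be the self-adjoint Neumann operator in $L^2((0,2r),mf^{-1}dz)$. By \eqref{poincare} its spectrum lies in $\{0\}\cup[1/8r^2,\infty)$, and $1/8r^2\geq2\omega^2$. So $\|(\mathcal L-\omega^2)^{-1}\|\leq\omega^{-2}$.

Take a cut-off $\chi_r$ at scale $r$, equal to $1$ on $[0,r]$ and supported in $[0,2r)$. We have $(\mathcal L-\omega^2)\phi=f(\tilde F-U\phi)$. The commutator $[\mathcal L,\chi_r]\phi$ is supported in $[r,2r]$ and is $O(r^{-1}|p|+r^{-2}|\phi|)$. Therefore
\[
\omega^2\|\chi_r\phi\|\leq C\|F\|+C\kappa^2\|\chi_r\phi\|+C_\delta\,\omega\,\cB'^{1/2},
\]
with $C$ independent of $\delta$. The middle term is absorbed if $C_0$ is large. Together with \eqref{outer} this gives $\omega^2\|u\|^2\leq C_\delta\cB'$. Hence $\omega\|u\|\leq C_\delta\|F\|$, and we conclude by \eqref{red}.
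\end{proof}

\begin{proposition}\label{middle}
If $0<k_0<K$, then $M(i\omega,k)$ is bounded for $\omega\in\R$ and $k_0\leq k\leq K$. In case (G) we may take $k_0=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{largeomega} only a compact set of $(\omega,k)$ remains. On it $P(i\omega)$ is a continuous family of operators of index zero on a fixed space, so it suffices to prove injectivity. The case $\omega=0$ is in Lemma \ref{fred}. If $\omega>0$ and $F=0$, then $u(1)=0$ by \eqref{flux}. So $I=m(|p|^2+\omega^2|\phi|^2)$ tends to $0$ at $z=1$. Since
\[
I'=m'(\omega^2|\phi|^2-|p|^2)+2mU\re\phi\bar p,
\]
Gronwall's inequality gives $I=0$.
\end{proof}

We turn to large $k$. Let $P^D(\lambda)$ be the operator of type (D) with the same $a$. For $k\geq1$ the two weights are uniformly equivalent, $|m'/m-a/z|\lesssim k^{-2}$, and
\[
P(\lambda)-P^D(\lambda)=-\Big(\frac{m'}m-\frac az\Big)(f\pl_z-\lambda z^d)+U-k^2 .
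\]
Hence
\begin{equation}\label{reduce}
\|(P(\lambda)-P^D(\lambda))u\|\lesssim k^{-1}N_\lambda(u).
\end{equation}
As $\sigma<1$, for large $k$ a bound $M\lesssim k^\sigma$ holds for $P$ if and only if it holds for $P^D$. In the next two lemmas we therefore consider type (D). The relevant length scale is
\[
\ell=k^{-2/(d+2)},\qquad k^2\ell^d=\ell^{-2},\qquad k\ell^2=\ell^{1-d/2}=k^\sigma .
\]

\begin{lemma}\label{away}
Consider type (D) with $k$ large and $\omega\geq0$. Let $W=k^2-\omega^2$ and assume $|W|\geq\ell^{-2}$. Then
\[
M(i\omega,k)\lesssim r^{1-d/2},\qquad r=\min\{1,(2|W|/k^2)^{1/d}\}.
\]
\end{lemma}
\begin{proof}
Here $Q=k^2z^d-W$ and $r\geq\ell$. Put $I=m(|p|^2+Q|\phi|^2)$. Take $\theta=2$ if $W>0$ and $\theta=0$ if $W<0$. From \eqref{ode} we compute
\begin{multline*}
\frac1m\big(zI+(a+\theta)mf\re\bar\phi p\big)'=(1+\theta)|p|^2+\big((d+1-\theta)k^2z^d+|W|\big)|\phi|^2\\
-(a+\theta)dz^{d-1}\re\bar\phi p-\re\tilde F\big(2z\bar p+(a+\theta)f\bar\phi\big).
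\end{multline*}
Multiply by $m$ and integrate over $(0,r)$. The term in $\bar\phi p$ is absorbed because $|W|$ is large. Using $|W|^{-1}\leq r^2$, we get
\begin{equation}\label{virial}
|W|\int_0^rm|\phi|^2\lesssim r^2\|F\|^2+r|I(r)|+(mf|\phi p|)(r).
\end{equation}

If $r=1$, then $|W|\asymp\omega^2+k^2$, and $I(1)\leq2\omega\|F\|\|u\|$ by \eqref{flux}. So $(\omega+k)\|u\|\lesssim\|F\|$.

If $r<1$, then $\omega\asymp k$ and $Q\asymp k^2z^d$ on $[r,1]$. Lemma \ref{wkb} applies with $L\lesssim1$, and
\[
\Theta(r)\lesssim\Theta_0:=k^{-1}r^{1-d/2}\asymp r|W|^{-1/2}.
\]
It bounds $\int_r^1m|\phi|^2$ by $C\Theta_0\cB$, and the last two terms of \eqref{virial} by $Cr|W|^{1/2}\cB$. Thus $\|u\|^2\lesssim\Theta_0\|F\|\|u\|+\Theta_0^2\|F\|^2$, which gives $\|u\|\lesssim\Theta_0\|F\|$.

In both cases \eqref{red} completes the proof.
\end{proof}

The remaining frequencies are governed by the model problem
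\begin{equation}\label{model}
-y^{-a}(y^av')'-y^dv+2i\nu v=g\quad(y>0),\qquad (y^av')(0)=0 .
\end{equation}
We call $v$ \emph{outgoing} if, as $y\to\infty$,
\[
v=O(y^{-a/2-d/4}),\qquad v'+iy^{d/2}v=o(y^{-a/2+d/4}).
\]
By Lemma \ref{rotate}, the homogeneous problem has a nonzero outgoing solution exactly when $\nu$ is one of the $\nu_n$.

\begin{lemma}\label{limit}
Consider type (D). Let $k\to\infty$ along a sequence, let $\lambda=ik+k^{-\sigma}(\nu+o(1))$, and let $P(\lambda)u_k=F_k$ with $\|u_k\|\lesssim1$. Put
\[
v_k(y)=\ell^{(a+1)/2}u_k(\ell y),\qquad g_k(y)=\ell^{(a+5)/2}F_k(\ell y),
\]
extended by zero for $y>1/\ell$. If $g_k\to g$ in $L^2(y^ady)$, then a subsequence of $v_k$ converges in $L^2(y^ady)$ to an outgoing solution of \eqref{model}.
\end{lemma}
\begin{proof}
We have $\|F_k\|\lesssim\ell^{-2}=k^{1-\sigma}$. So $N_\lambda(u_k)\lesssim k$ by \eqref{red}, and $\|P(ik)u_k\|\lesssim\ell^{-2}$ by \eqref{pert}. Apply Lemma \ref{wkb} with $\omega=k$, $Q=k^2z^d$ and $r=\ell$. Then $\cB\lesssim\ell^{-2}$ and $\Theta(\ell y)\lesssim\ell^2y^{1-d/2}$. For $\tilde v_k=e^{-ikh(\ell y)}v_k$ and $1\leq y<1/\ell$ the result reads
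\begin{equation}\label{tail}
y^{a+d/2}|\tilde v_k|^2\lesssim1,\qquad
y^{a/2-d/4}\big|f(\ell y)\tilde v_k'+iy^{d/2}\tilde v_k\big|\lesssim y^{1/2-d/4}.
\end{equation}

On a bounded interval, \eqref{ode} shows that $y^{-a}(y^af\tilde v_k')'$ is bounded in $L^2(y^ady)$. So $|y^a\tilde v_k'|\lesssim y^{(a+1)/2}$ there. Hence a subsequence converges in $C^1_{\rm loc}(0,\infty)$ and in $L^2(y^ady)$ on bounded intervals, and the limit satisfies the boundary condition. Since $d/2>1$, the first bound in \eqref{tail} gives convergence in $L^2(y^ady)$ on the whole half line.

Finally $k\ell^{d+1}\to0$, so $kh(\ell y)\to0$ in $C^1_{\rm loc}$. Also $\ell^2(\lambda^2+k^2)\to2i\nu$ and $\lambda^2\ell^{d+2}\to-1$. So the coefficients of $\ell^2P(\lambda)$, written in the variable $y$, converge to those of \eqref{model}. The limit is outgoing by \eqref{tail}.
\end{proof}

\begin{proposition}\label{high}
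The following hold for all three types and all sufficiently large $k$.

{\rm(i)} If $\mathcal K$ is a compact set containing no $\nu_n$, then $M(ik+k^{-\sigma}\nu,k)\leq C_{\mathcal K}k^\sigma$ for $\nu\in\mathcal K$.

{\rm(ii)} If $0<\gamma'<\gamma$, then $M(\lambda,k)\leq C_{\gamma'}k^\sigma$ for $|\re\lambda|\leq\gamma'k^{-\sigma}$.
\end{proposition}
\begin{proof}
By \eqref{reduce} we may assume type (D).

(i) We claim that $\|u\|\leq C\ell^2\|P(\lambda)u\|$. Otherwise Lemma \ref{limit}, with $\|u_k\|=1$ and $g=0$, produces a nonzero outgoing solution for some $\nu\in\mathcal K$, which is impossible. Now use \eqref{red}.

(ii) Let $\omega=\im\lambda\geq0$ and $L\geq1$. If $|k^2-\omega^2|\geq L\ell^{-2}$, Lemma \ref{away} gives $M(i\omega,k)\lesssim\max(1,L^{1/d-1/2}k^\sigma)$. Fix $L$ so large that \eqref{pert} extends this bound to $\lambda$. For the other frequencies $|\omega-k|\leq Lk^{-\sigma}$. Then (i) applies, because $\re\nu_n\leq-\gamma$ for all $n$.
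\end{proof}

\section{Energy decay}
The next lemma converts resolvent bounds into decay. Spreading the cut-off over a long time $T$ keeps the constant uniform as $k\to\infty$.

\begin{lemma}\label{contour}
Let $T\geq1$ and $0<\beta<\min(c_1,1/T)$, and assume $T=1$ or $k\geq1$. Suppose that in the strip $|\re\lambda|\leq\beta$ the operator $P(\lambda)^{-1}$ has no singularities except finitely many simple poles $\lambda_j$. Suppose also that $M(\lambda,k)\leq M_0$ in the strip, outside a compact subset of its interior. Then
\[
S_k(\tau)\bu_0=\sum_je^{\lambda_j\tau}(\varphi_j,\lambda_j\varphi_j)+\mathbf r(\tau),\qquad\varphi_j=\operatorname*{Res}_{\lambda=\lambda_j}P(\lambda)^{-1}\Phi(\lambda),
\]
where $\Phi$ is given by \eqref{Phi}, and for $\tau\geq2T$
\[
\|\mathbf r(\tau)\|_k\lesssim M_0T^{-1}e^{-\beta\tau}(\|\bu_0\|_k+\|u_0\|).
\]
\end{lemma}
\begin{proof}
By density we may take $\bu_0\in D(\cA)$, and we normalise $\|\bu_0\|_k+\|u_0\|=1$. Proposition \ref{bounded} gives $\|\bu(\tau)\|_k+\|u(\tau)\|\lesssim1$ on $[0,T]$. Let $\psi(\tau)$ vanish for $\tau\leq0$ and equal $1$ for $\tau\geq T$, with $|\pl_\tau\psi|+|\pl_\tau^2\psi|\lesssim1/T$. Then $F=P(\pl_\tau)(\psi u)$ is supported in $[0,T]$, and $\int\|F\|^2d\tau\lesssim1/T$.

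For $\re\lambda>0$ the Laplace transform of $\psi u$ is $P(\lambda)^{-1}\widehat F(\lambda)$. It differs from $\widehat u=P(\lambda)^{-1}\Phi(\lambda)$ by an entire function, so the two have the same residues. In the strip $\widehat F$ is bounded, and $\|P(\lambda)^{-1}\|_{L^2\to L^2}\leq M_0/|\lambda|$ for large $|\lambda|$. We may therefore move the inversion contour from $\re\lambda=\beta$ to $\re\lambda=-\beta$. This produces the residues. Plancherel's theorem on the new line gives
\[
\int_T^\infty e^{2\beta\tau}\|\mathbf r(\tau)\|_k^2\,d\tau\lesssim M_0^2\int e^{2\beta\tau}\|F\|^2d\tau\lesssim M_0^2/T .
\]
The poles are simple, so $P(\lambda_j)\varphi_j=0$ and $\mathbf r$ is an orbit of $S_k$. Hence $T\|\mathbf r(\tau)\|_k^2\lesssim\int_{\tau-T}^\tau\|\mathbf r\|_k^2$ by Proposition \ref{bounded}, and the estimate follows.
\end{proof}

\begin{proposition}\label{decay}
{\rm(i)} If $0<\gamma'<\gamma$ and $k$ is large, then $\|S_k(\tau)\|\leq C_{\gamma'}e^{-\gamma'k^{-\sigma}\tau}$.

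{\rm(ii)} For each $k_0>0$ there are $C,c>0$ such that $\|S_k(\tau)\|\leq Ce^{-c(1+k)^{-\sigma}\tau}$ for $k\geq k_0$. In case (G) this holds for all $k>0$.
\end{proposition}
\begin{proof}
For (i) use Proposition \ref{high} (ii) and Lemma \ref{contour} with $\beta=\gamma'k^{-\sigma}$ and $T=1/2\beta$. Then $M_0/T$ is bounded. For $k_0\leq k\leq K$ use Proposition \ref{middle}, \eqref{pert} and Lemma \ref{contour} with $T=1$. There are no poles in either case, and the times $\tau\leq2T$ are covered by Proposition \ref{bounded}.
\end{proof}

\section{Proof of Theorem \ref{main}}
It remains to treat small $k$ in cases (D) and (S).

\begin{proposition}\label{low}
In cases (D) and (S) there are $k_0,C,c>0$ such that for $k\leq k_0$ and $\tau\geq2$
\[
\|S_k(\tau)\bu_0-\bz(\tau)\|_k\leq C\big(ke^{-ck^2\tau}+e^{-c\tau}\big)\|\bu_0\|_k .
\]
\end{proposition}
\begin{proof}
We first invert $P(\lambda)$ for $|\lambda|,k\leq\delta_0$, where $\delta_0$ is small. The equation $P(\lambda)u=F$ holds if and only if $\av{F-Bu}=0$ and $u-\cT(F-Bu)$ is constant. By \eqref{T}, $\|\cT B\|_{X\to X}\lesssim|\lambda|+k^2$. So $J=(1+\cT B)^{-1}$ exists as a Neumann series, and it preserves the functions of mean zero. With $\varphi_\lambda=J1$ and $q(\lambda)=\av{B\varphi_\lambda}$ we obtain
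\begin{equation}\label{inverse}
P(\lambda)^{-1}F=J\cT F+\frac{\av F-\av{BJ\cT F}}{q(\lambda)}\,\varphi_\lambda .
\end{equation}

Next we compute $q$. In case (S), \eqref{w} gives $m=-w'/(1-w(1))$. Hence
\[
m(1)=(d-2)w(1)=\alpha k^2+O(k^4),\qquad\av U=\frac{k^2}{d-1}+O(k^4),\qquad m\lesssim k^2z^{1-d}.
\]
In particular $\|z^{d-1}\|\lesssim k$ and $\av{z^d}\lesssim k^2$. Define
\begin{align*}
&\text{(D)}&&\eta=|\lambda|+k^2,&&q_0(\lambda)=(a+1)\lambda+k^2,\\
&\text{(S)}&&\eta=k(|\lambda|+k),&&q_0(\lambda)=\lambda^2+\alpha k^2\lambda+k^2/(d-1).
\end{align*}
By \eqref{coef}, $|Bu-\lambda^2u|\lesssim|\lambda|z^{d-1}(|u|+|u'|)+k^2|u|$. So in both cases
\begin{equation}\label{small}
\|B1-\lambda^2\|\lesssim\eta,\qquad|\av{Bv}|\lesssim\eta\|v\|_X\quad\text{if }\av v=0 .
\end{equation}
The function $\varphi_\lambda-1=-J\cT(B1-\lambda^2)$ has mean zero and norm $O(\eta)$ in $X$. Therefore
\[
q(\lambda)=\av{1+z^d}\lambda^2+m(1)\lambda+\av U+O(\eta^2)=q_0(\lambda)+O(\eta^2).
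\]

Fix $\delta_0$ small, and then let $k$ be small. By Rouch\'e's theorem $q$ and $q_0$ have the same number of zeros in $|\lambda|<\delta_0$. Let $\lambda_j^0$ be the zeros of $q_0$. On discs about $\lambda_j^0$, of radius $k^2$ in case (D) and $k$ in case (S), we have $\eta\lesssim k^2$ and $q-q_0=O(k^4)$. So the zeros $\lambda_j$ of $q$ are simple, and
\begin{equation}\label{zeros}
\lambda_j=\lambda_j^0+O(k^3),\qquad q'(\lambda_j)=q_0'(\lambda_j^0)(1+O(k^2)),\qquad\|\varphi_{\lambda_j}-1\|_X\lesssim k^2 .
\end{equation}
The real parts of $\lambda_j$ and $\lambda_j^0$ are at most $-ck^2$.

Lemma \ref{largeomega} and \eqref{pert} bound $M(\lambda,k)$ for $|\im\lambda|\geq\delta_0/2$ and $|\re\lambda|\leq\beta$, where $\beta<\min(c_1,\delta_0/2)$ is independent of $k$. For small $k$, \eqref{inverse} bounds it for $\beta/2\leq|\lambda|\leq\delta_0$. So Lemma \ref{contour} applies with $T=1$, and
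\[
\varphi_j=c_j\varphi_{\lambda_j},\qquad c_j=\frac{\av\Phi-\av{BJ\cT\Phi}}{q'}\bigg|_{\lambda=\lambda_j}.
\]

Normalise $\|\bu_0\|_k=1$. Then $|\av{u_0}|\leq1/k$, $\|u_1\|\leq1$, and $\|u_0-\av{u_0}\|_X\leq2$ by \eqref{poincare}. The remainder $\mathbf r$ is linear in the data and vanishes for the eigenvector $\mathbf e=(\varphi_{\lambda_1},\lambda_1\varphi_{\lambda_1})$. By \eqref{zeros}, $\bu_0-\av{u_0}\mathbf e$ is $O(1)$ in $X\times L^2$. Applying Lemma \ref{contour} to these data, we get $\|\mathbf r(\tau)\|_k\lesssim e^{-\beta\tau}$.

Finally we compare the residues with $\zeta=\sum_jc_j^0e^{\lambda_j^0\tau}$, where
\[
c_j^0=\av{u_0}\quad\text{(D)},\qquad c_j^0=\frac{\av{u_1}+(\lambda_j^0+\alpha k^2)\av{u_0}}{q_0'(\lambda_j^0)}\quad\text{(S)}.
\]
Since $\|\Phi\|\lesssim1/k$, \eqref{small} gives $\av{BJ\cT\Phi}=O(k)$ at $\lambda_j$. We split $u_0$ in \eqref{Phi} into its mean and the rest, and use $\av{\Gamma1}=m(1)$. This gives
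\[
\av{\Phi(\lambda_j)}=(a+1)\av{u_0}+O(1)\quad\text{(D)},\qquad\av{\Phi(\lambda_j)}=\av{u_1}+\lambda_j\av{u_0}+O(k)\quad\text{(S)}.
\]
In case (S) we have $|q_0'(\lambda_j^0)|\asymp k$. So in both cases $c_j^0=O(1/k)$ and $c_j=c_j^0+O(1)$. Using \eqref{zeros} and $\|(1,\lambda_j^0)\|_k\lesssim k$, we conclude
\[
\big\|c_je^{\lambda_j\tau}(\varphi_{\lambda_j},\lambda_j\varphi_{\lambda_j})-c_j^0e^{\lambda_j^0\tau}(1,\lambda_j^0)\big\|_k\lesssim(k+k^3\tau)e^{-ck^2\tau}\lesssim ke^{-ck^2\tau/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Boundedness is Proposition \ref{bounded}. Decay to zero follows from Proposition \ref{decay} (ii) by dominated convergence.

For $k\geq k_0$ and $\tau\geq2$ we have $\|\bz(\tau)\|_k\lesssim e^{-c\tau}\|\bu_0\|_k$. This is explicit for \eqref{heat}. For \eqref{sound} it follows by differentiating
\[
|\pl_\tau\zeta|^2+\frac{k^2}{d-1}|\zeta|^2+\varepsilon\big(2\re\bar\zeta\pl_\tau\zeta+\alpha k^2|\zeta|^2\big)
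\]
with a small $\varepsilon$ depending on $k_0$. So Propositions \ref{decay} and \ref{low} give, for all $k>0$,
\[
\|S_k(\tau)\bu_0-\bz(\tau)\|_k\lesssim\big(1_{\{k\leq1\}}\,ke^{-ck^2\tau}+e^{-c(1+k)^{-\sigma}\tau}\big)\|\bu_0\|_k .
\]
The second term is $O(\tau^{-s/\sigma}(1+k)^s)$ for each $s>0$. The first is $O(\tau^{-1/2})$ in $L^\infty(d\xi)$ and $O(\tau^{-(d+1)/4})$ in $L^2(d\xi)$. This proves \eqref{est1} and \eqref{est2}.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:two}
The upper bound is Proposition \ref{decay} (i). The lower bound follows by evolving the eigenvector for $n=0$. So it suffices to find the eigenvalues.

Fix $n$ and a small closed disc centred at $\nu_n$ which contains no other $\nu_j$. Suppose that, along a sequence $k\to\infty$, $P(ik+k^{-\sigma}\nu)$ is invertible for every $\nu$ in the disc. On the boundary circle its inverse is $O(\ell^2)$ on $L^2$, by Proposition \ref{high} (i). By the maximum principle the same bound holds at the centre. By \eqref{red} and \eqref{reduce} it then holds for $P^D(ik+k^{-\sigma}\nu_n)^{-1}$.

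Let $v_n\neq0$ be the outgoing solution of the homogeneous problem \eqref{model} at $\nu_n$. Choose $g\in C_0^\infty(0,\infty)$ with $\int_0^\infty gv_n\,y^ady\neq0$, and solve $P^Du_k=F_k$ with $g_k=g$. Then $\|u_k\|\lesssim1$, so Lemma \ref{limit} gives an outgoing solution $v$ of \eqref{model}. The Wronskian $y^a(vv_n'-v'v_n)$ vanishes at $0$. It tends to zero at infinity because both functions are outgoing. Green's formula gives $\int_0^\infty gv_n\,y^ady=0$, a contradiction.

So for all large $k$ there is $\nu$ in the disc such that $P(\lambda)$ is not invertible at $\lambda=ik+k^{-\sigma}\nu$. Its index is zero, so $P(\lambda)u=0$ for some $u\neq0$, and $(u,\lambda u)$ is an eigenvector of $\cA$. The disc is arbitrarily small, and Theorem \ref{main2} is proved.

We can now verify the last assertion of Remark \ref{sharp}. For $k\asymp\tau^{1/\sigma}$ we have $\|S_k(\tau)\|\gtrsim1$, while $\bz(\tau)$ is exponentially small. So an estimate with rate $\tau^{-\rho}$ for data in $\cE^s$ supported in $k>1$ forces $s\geq\rho\sigma$.

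\section{Applications}\label{sec:app}
We first identify the fluid. Consider a gravitational perturbation. Let $\zeta_S$ be the profile \eqref{sound} of its scalar part. Let $\zeta_V\perp\xi$ be the vector formed by the profiles \eqref{heat}, with $a=d-1$, of its $d-2$ shear polarisations. Define $\varrho$ and $\Pi$ by their Fourier transforms
\[
\widehat\varrho=k\zeta_S,\qquad\widehat\Pi=k\zeta_V+i\frac\xi k\,\pl_\tau\zeta_S .
\]
Then \eqref{heat} and \eqref{sound} are equivalent to
\[
\pl_\tau\varrho+\operatorname{div}\Pi=0,\qquad
\pl_\tau\Pi+\frac{\nabla\varrho}{d-1}=\frac1{4\pi T_H}\Big(\Delta\Pi+\frac{d-3}{d-1}\nabla\operatorname{div}\Pi\Big).
\]
This is the linearised Navier--Stokes system of a conformal fluid. Its kinematic viscosity is $1/4\pi T_H$, which means that the ratio of shear viscosity to entropy density is $1/4\pi$. Thus Theorem \ref{main} shows that this fluid describes the late time behaviour of general perturbations. For a Maxwell field, \eqref{heat} is the diffusion of charge with the constant $1/(d-2)$ found in \cite{KSS}.

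Next we replace $\R^{d-1}$ by a flat torus. Then $\xi$ runs over the nonzero points of the dual lattice, and the integral defining $\cE^s$ becomes a sum. The homogeneous mode $\xi=0$, which includes changes of mass and momentum, is excluded. For $\rho>0$ we also use the analytic norm
\[
\|\bu\|_{\mathcal G^\rho}^2=\sum_\xi e^{2\rho k}\|\bu(\xi)\|_k^2 .
\]

\begin{theorem}\label{torus}
On every flat torus, for each of the three types and all $s,\rho>0$, we have as $\tau\to\infty$
\begin{align*}
\sup_{\|\bu_0\|_{\cE^s}\leq1}\|\bu(\tau)\|_{\cE^0}&\asymp\tau^{-s(d+2)/(d-2)},\\
\log\sup_{\|\bu_0\|_{\mathcal G^\rho}\leq1}\|\bu(\tau)\|_{\cE^0}&=-(1+o(1))\,\frac{2d}{d-2}\,\rho^{\frac{d-2}{2d}}(\sigma\gamma\tau)^{\frac{d+2}{2d}}.
\end{align*}
\end{theorem}
\begin{proof}
The two suprema equal $\sup_k(1+k)^{-s}\|S_k(\tau)\|$ and $\sup_ke^{-\rho k}\|S_k(\tau)\|$. The finitely many $k$ below any fixed $K$ contribute exponentially small terms, by Proposition \ref{decay}. For $k\geq K$ we use Theorem \ref{main2}, noting that the admissible values of $k$ have bounded gaps.

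The first supremum is attained, up to a constant, at $k\asymp\tau^{1/\sigma}$. For the second, the function $\rho k+\gamma'\tau k^{-\sigma}$ has its minimum at $k_*=(\sigma\gamma'\tau/\rho)^{1/(1+\sigma)}$, with value $(1+1/\sigma)\rho k_*$. We take $\gamma'=\gamma\pm\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\begin{remark}
For $d=3$ the first rate is $\tau^{-5s}$. So the sharp loss in the setting of \cite{DW}, with Dirichlet or Neumann conditions, is one fifth of a tangential derivative per power of $\tau$. The second formula becomes $-6\rho^{1/6}(\gamma\tau/5)^{5/6}$. This is the leading order law \cite[(2.24)]{CS}, with its constant identified through \eqref{osc}. The prediction in \cite{CS} concerns the boundary energy density of nonlinear solutions. What we have proved is its linear version in the energy norm.
\end{remark}

\section{Appendix}
We prove the two facts about ordinary differential operators used above. The first is a Hardy inequality for the sound channel. The method is the $S$-deformation of Ishibashi and Kodama, see \cite{IK}. The point is to find a deformation that works for all $d$ and $k$.

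\begin{lemma}\label{hardy}
In case (S), for every $k>0$ and $u\in X$,
\[
\int m\big(f|u'|^2+U|u|^2\big)\geq\frac{k^2}{d-1}\|u\|^2 .
\]
\end{lemma}
\begin{proof}
Put
\[
\rho=\frac{2k^2z^2}{d(d-1)},\qquad g=\frac{k^2z}{(d-1)(1+\rho)} .
\]
Expanding $\int mf|u'-gu|^2\geq0$, we see that the left side is at least $\int mV|u|^2$, where $V=U-m^{-1}(mfg)'-fg^2$. By \eqref{w},
\[
\frac{d-1}{k^2}V=2+\mu-\frac{(1+\mu)f-dz^d}{1+\rho}+\frac{2f\rho}{(1+\rho)^2}-\frac{d\,f\rho}{2(1+\rho)^2}.
\]
Since $w=\rho/(\rho+z^d)$, we have $(1+\mu)(\rho+z^d)=(d-2)(\rho-z^d)$. Therefore
\[
\frac{d-1}{k^2}V=1+\frac{(d-2)\rho+2z^d}{1+\rho}-\frac{(d-4)f\rho}{2(1+\rho)^2}\geq1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{rotate}
The problem \eqref{model} with $g=0$ has a nonzero outgoing solution if and only if $\nu=\nu_n$ for some $n$.
\end{lemma}
\begin{proof}
Put $\Lambda=-2i\nu e^{-2\pi i/(d+2)}$. Since $a>-1$, the equation
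\[
V''+\frac ayV'=(y^d-\Lambda)V
\]
has an entire solution with $V(0)=1$ and $V'(0)=0$. The solutions of \eqref{model} with $g=0$ are the multiples of $v(y)=V(e^{i\pi/(d+2)}y)$.

By the Liouville--Green theorem \cite[Chapter 6]{Ol}, and because $d>2$, there are two solutions in the sector $0\leq\arg y\leq\pi/(d+2)$ such that, as $|y|\to\infty$,
\[
V_\pm=y^{-a/2-d/4}\exp\Big(\pm\frac2{d+2}y^{d/2+1}\Big)(1+o(1)),\qquad V_\pm'=\pm y^{d/2}V_\pm(1+o(1)).
\]
On the upper edge of the sector $y^{d/2+1}=i|y|^{d/2+1}$. So $v$ is outgoing exactly when $V$ is a multiple of $V_-$. On the positive axis this means $V\in L^2(y^ady)$, that is, $\Lambda$ is an eigenvalue of \eqref{osc}.
\end{proof}

\end{document}
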